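\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\dot W^{1,\infty}_X}
\newcommand{\dl}{d_\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short proof of the Rademacher type theorem\\
for Hamiltonians $H(x,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhou proved that $H(x,Xu)\le\lambda$ holds almost everywhere
exactly when $u$ is $1$-Lipschitz for the associated intrinsic
pseudo-distance. Here $X$ is a H\"ormander family of vector fields, and $H$
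is measurable in $x$ and quasiconvex and lower semicontinuous in $p$. We
prove this theorem in full generality by differentiating along one
horizontal flow at a time and then separating a point from a convex set in
$\R^m$. No approximation of $u$ is needed. We also give short proofs of
their pointwise criterion, for continuous functions, and of their existence
theorem for absolute minimizers. In both results we remove a nondegeneracy
hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a domain $\Omega\subset\R^n$ and smooth vector fields
$X=(X_1,\dots,X_m)$ on $\Omega$ satisfying H\"ormander's condition: together
with their iterated commutators, they span $\R^n$ at each point. The
Euclidean case is $X=\nabla$. We write $Xu$ for the distributional
horizontal gradient and $d_{CC}$ for the Carnot--Carath\'eodory distance of
$(\Omega,X)$. In this setting Rademacher's theorem and its converse take the
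following form; see \cite{FHK,FSS,GN}.

\begin{thm}\label{classical}
If $u:\Omega\to\R$ is $L$-Lipschitz for $d_{CC}$, then $Xu$ is a function
and $|Xu|\le L$ almost everywhere. Conversely, a locally bounded function
with $Xu\in L^\infty(\Omega;\R^m)$ has a continuous representative, which is
Lipschitz for $d_{CC}$ on each compact subset of $\Omega$.
\end{thm}

Liu and Zhou \cite{LZ} extended this correspondence from the norm $|p|$ to
the following class of Hamiltonians. Our purpose is to give a simpler proof
of their theorem.

\begin{assumption}
The function $H:\Omega\times\R^m\to[0,\infty)$ is measurable and has these
properties.
\begin{enumerate}
\item[(H0)] $H(x,\cdot)$ is lower semicontinuous for almost every $x$.
\item[(H1)] $H(x,\cdot)$ is quasiconvex, that is, has convex sublevel sets,
for every $x$.
\item[(H2)] $H(x,0)=0$ for every $x$.
\item[(H3)] $R_\lambda:=\sup\{|p| : H(x,p)\le\lambda\text{ for some }x\}$ is
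finite for every $\lambda\ge0$, and
$R'_\lambda:=\inf\{|p| : H(x,p)\ge\lambda\text{ for some }x\}$ tends to
$\infty$ with $\lambda$.
\end{enumerate}
\end{assumption}

As in \cite{LZ}, Sobolev functions are identified with their continuous
representatives. Thus, for open $O\subset\Omega$, the space $\W(O)$ consists
of all $v\in C(O)$ with $Xv\in L^\infty(O;\R^m)$.\footnote{This is the
convention of \cite[Section 2]{LZ}. The introduction of \cite{LZ} also asks
that $v$ be bounded. With that convention one takes $u$ bounded in Theorems
\ref{main} and \ref{pointwise}, and their proofs are unchanged. Statement
numbers in \cite{LZ} refer to the arXiv version.}
For $\lambda\ge0$ put
\begin{align*}
\K_\lambda(O)&:=\{v\in\W(O) : H(x,Xv(x))\le\lambda
   \text{ for almost every }x\in O\},\\
\dl(x,y)&:=\sup\{v(y)-v(x) : v\in\K_\lambda(\Omega)\},\qquad x,y\in\Omega.
\end{align*}
The function $\dl$ satisfies the triangle inequality, and it is nonnegative
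by (H2). It need not be symmetric, and it may vanish off the diagonal. The
main theorem is \cite[Theorem 1.3]{LZ}.

\begin{thm}[Liu--Zhou]\label{main}
Assume (H0)--(H3). For $\lambda\ge0$ and an arbitrary function
$u:\Omega\to\R$, each of these conditions implies the other two.
\begin{enumerate}
\item[(i)] $u\in\W(\Omega)$ and
$\|H(\cdot,Xu)\|_{L^\infty(\Omega)}\le\lambda$.
\item[(ii)] $u(y)-u(x)\le\dl(x,y)$ for all $x,y\in\Omega$.
\item[(iii)] Every $x\in\Omega$ has a neighborhood $N(x)\subset\Omega$ with
$u(y)-u(z)\le\dl(z,y)$ for all $y,z\in N(x)$.
\end{enumerate}
When they hold, $\|H(\cdot,Xu)\|_{L^\infty(\Omega)}$ is the least
$\lambda\ge0$ satisfying (ii), and also the least one satisfying (iii).
\end{thm}

Our argument still works if one of the two points in (iii) is kept at $x$.
The resulting criterion is \cite[Theorem 1.4]{LZ}, where $\lambda$ is
required to be at least $\lambda_H:=\inf\{\mu\ge0:R'_\mu>0\}$. We need no
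such restriction.

\begin{thm}\label{pointwise}
Assume (H0)--(H3), and let $\lambda\ge0$. A function $u:\Omega\to\R$
satisfies (i) if and only if it is continuous and
\begin{enumerate}
\item[(iv)] every $x\in\Omega$ has a neighborhood $N(x)\subset\Omega$ with
$u(y)-u(x)\le\dl(x,y)$ for all $y\in N(x)$.
\end{enumerate}
In that case $\|H(\cdot,Xu)\|_{L^\infty(\Omega)}$ is the least
$\lambda\ge0$ satisfying (iv).
\end{thm}

We turn to the application. Write
$\F(u,V):=\|H(\cdot,Xu)\|_{L^\infty(V)}$, and let $V\Subset U$ mean that
$\overline V$ is a compact subset of $U$. Following Aronsson \cite{Ar}, one
calls $u\in W^{1,\infty}_{X,\mathrm{loc}}(U)$ an \emph{absolute minimizer}
in $U$ if $\F(u,V)\le\F(v,V)$ for every domain $V\Subset U$ and every
$v\in\W(V)\cap C(\overline V)$ that agrees with $u$ on $\partial V$. The
next result is \cite[Theorem 1.6]{LZ} without its hypothesis $\lambda_H=0$.

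\begin{thm}\label{existence}
Assume (H0)--(H3), and let $U\Subset\Omega$ be a domain. Every
$d_{CC}$-Lipschitz function $g:\partial U\to\R$ has a $d_{CC}$-Lipschitz
extension to $\overline U$ that is an absolute minimizer in $U$.
\end{thm}

The next two remarks place these statements and their proofs in the
literature.

\begin{rem}
\begin{enumerate}
\item[(i)] Before \cite{LZ}, the equivalence of (i) and (ii) was known for
jointly lower semicontinuous $H$ in Euclidean domains \cite{CD}, and for
measurable uniformly elliptic quadratic forms \cite{KSZ}. Gelli and Prinari
\cite{GP} used the same distances to describe relaxed supremal functionals
in regular Euclidean domains, assuming that they are locally equivalent to
the Euclidean distance.

\item[(ii)] The only earlier proof of Theorem \ref{main} in this generality
that we know of is the one in \cite[Section 3]{LZ}. It adapts a scheme from
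the theory of Dirichlet forms; see \cite{FLW}. Weak compactness and Mazur's
theorem show that $\K_\lambda$ is closed under locally uniform limits, and a
Sobolev chain rule shows that it is a lattice. Three successive
approximations then place in $\K_\lambda$ the distance from a point, the
distance from a set, and finally $u$. That proof also uses Theorem
\ref{classical} and the dual formula for $d_{CC}$. Ours uses none of these
steps. The closedness and the lattice property become immediate consequences
of the theorem (Lemma \ref{lattice}).

\item[(iii)] The pointwise criterion is approached in \cite[Section 4]{LZ}
through a length property of $\dl$, which is the source of the restriction
$\lambda\ge\lambda_H$. We do not use a length property.
\end{enumerate}
\end{rem}

\begin{rem}
In Euclidean domains, absolute minimizers have been constructed under
various hypotheses by $L^p$ approximation \cite{BJW,CDP} and by Perron's
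method \cite{CDP,J}. Liu and Zhou use Perron's method, after a study of
McShane extensions and of the intrinsic distances of subdomains up to the
boundary. They note in \cite[Remark 1.10]{LZ} that their argument does not
cover all boundary data when $\lambda_H>0$.
\end{rem}

Continuity is not listed among the hypotheses of \cite[Theorem 1.4]{LZ}, but
the following example shows that it has to be added. In Theorem \ref{main}
it is automatic.

\begin{rem}
Let $u$ be the characteristic function of a closed ball contained in
$\Omega$. Every point of $\Omega$ is a local maximum point of $u$. Since
$\dl\ge0$, condition (iv) holds for every $H$ and every $\lambda$. Condition
(i) fails, because $u$ has no continuous representative.
\end{rem}

We end the introduction with an outline of the proofs and the origin of the
ideas in them.

Section 2 contains the two standard tools we use: the fundamental theorem of
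calculus along a flow, and the Chow--Rashevskii theorem. The second serves
only to give continuity.

Section 3 proves Theorem \ref{main}. The function $\dl$ is the supremum of
the increments of countably many $v_j\in\K_\lambda(\Omega)$. Integrating
along the flow of $q\cdot X$ and letting the time tend to zero turns (iii)
into
\[
q\cdot Xu\le\sup_j q\cdot Xv_j\quad\text{almost everywhere.}
\]
So $Xu(x)$ lies in the closed convex hull of the vectors $Xv_j(x)$, on which
$H(x,\cdot)\le\lambda$. Taking the supremum of countably many derivatives is
a device borrowed from the theory of metric derivatives; see \cite{Am} and
\cite[Theorem 1.1.2]{AGS}. Difference quotients along flows are the usual
way to prove the first half of Theorem \ref{classical}. Describing sublevel
sets by support functions is customary for Hamilton--Jacobi equations,
including those with measurable Hamiltonians \cite{BD,CS,EGV}.

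Section 4 proves Theorem \ref{pointwise} by adding one application of
dominated convergence.

Section 5 deduces Theorem \ref{existence} from Theorem \ref{main}. We try to
satisfy finitely many conditions $\F(u,B_i)\le\lambda_i$, giving priority to
the higher levels, and then pass to a limit. This order of priority is
modeled on the lexicographic construction of tight extensions on finite
graphs by Sheffield and Smart \cite{SS}. The comparison with $v\pm\delta$ is
familiar from $L^p$ approximation; see \cite{BJW}.

\section{Preliminaries}

For $q\in\R^m$ let $Y=Y_q:=\sum_{i=1}^m q_iX_i$, and let $\Phi_t$ be the
local flow of $Y$ in $\Omega$. For $w\in C(\Omega)$ the distribution
$Yw=q\cdot Xw$ is given by
\[
\langle Yw,\varphi\rangle=\int w\,Y^*\varphi\,dx,\qquad
Y^*\varphi:=-\operatorname{div}(\varphi Y),\qquad
\varphi\in C_c^\infty(\Omega).
\]

\begin{lem}\label{flow}
Let $O\Subset\Omega$ be open, and let $\tau>0$ be such that $\Phi_t$ is
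defined on $\overline O$ for $|t|\le\tau$. Let $w\in C(\Omega)$, and let
$\sigma$ be a bounded Borel function on $\Omega$.
\begin{enumerate}
\item[(a)] As $t\downarrow0$, in the sense of distributions on $O$,
\[
\frac{w\circ\Phi_t-w}{t}\to Yw
\qquad\text{and}\qquad
\frac1t\int_0^t\sigma\circ\Phi_s\,ds\to\sigma .
\]
\item[(b)] If $Yw=\sigma$ in $\Omega$ and $0<t<\tau$, then
$w\circ\Phi_t-w=\int_0^t\sigma\circ\Phi_s\,ds$ almost everywhere in $O$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\varphi\in C_c^\infty(O)$ and $|t|<\tau$, put
$\varphi_t:=(\varphi\circ\Phi_{-t})\det D\Phi_{-t}$ on $\Phi_t(O)$ and
$\varphi_t:=0$ elsewhere. This function is smooth in $(t,x)$, and its
support stays in a fixed compact subset of $\Omega$. By a change of
variables,
\[
\int f\varphi_t\,dx=\int (f\circ\Phi_t)\,\varphi\,dx
\]
for every locally bounded Borel function $f$. For smooth $f$,
differentiation in $t$ gives
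$\int f\,\partial_t\varphi_t\,dx=\int((Yf)\circ\Phi_t)\,\varphi\,dx
=\int (Yf)\,\varphi_t\,dx$. Hence $\partial_t\varphi_t=Y^*\varphi_t$, and
Fubini's theorem yields
\[
\int(w\circ\Phi_t-w)\,\varphi\,dx=\int_0^t\langle Yw,\varphi_s\rangle\,ds,
\qquad
\int\Big(\int_0^t\sigma\circ\Phi_s\,ds\Big)\varphi\,dx
=\int_0^t\langle\sigma,\varphi_s\rangle\,ds .
\]
The two pairings are continuous in $s$, which proves (a). They are equal
when $Yw=\sigma$, which proves (b).
\end{proof}

In Sections 3 and 4, H\"ormander's condition enters only through the local
form of the Chow--Rashevskii theorem; see \cite[Section 3.2]{ABB}, or
\cite{NSW} for a quantitative version.

\begin{thm}\label{chow}
Let $x\in\Omega$ and $\varepsilon>0$. Consider the points that can be
reached from $x$ by following finitely many integral curves of
$\pm X_1,\dots,\pm X_m$ in $\Omega$ for a total time less than
$\varepsilon$. They form a neighborhood of $x$.
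\end{thm}

\section{Proof of Theorem \ref{main}}

Throughout this section $H$ satisfies (H0)--(H3), the level $\lambda\ge0$ is
fixed, and $R:=R_\lambda$. For each $v\in\K_\lambda(\Omega)$ we choose a
Borel representative of $Xv$ with $|Xv|\le R$ everywhere. We begin with a
rough bound for $\dl$.

\begin{lem}\label{rough}
If $\gamma:[a,b]\to\Omega$ is an integral curve of $Y_q$, then
$\dl(\gamma(a),\gamma(b))$ and $\dl(\gamma(b),\gamma(a))$ are at most
$R|q|(b-a)$. Consequently $\dl(x,y)\to0$ and $\dl(y,x)\to0$ as $y\to x$.
\end{lem}

\begin{proof}
Take an open set $O\Subset\Omega$ containing the curve, and let
$v\in\K_\lambda(\Omega)$. By Lemma \ref{flow}(b), for $0<t<\tau$ we have
$|v\circ\Phi_t-v|\le R|q|t$ almost everywhere in $O$, hence everywhere in
$O$ by continuity. Cutting $[a,b]$ into intervals shorter than $\tau$ gives
$|v(\gamma(b))-v(\gamma(a))|\le R|q|(b-a)$. This is the first assertion. The
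second follows from it by Theorem \ref{chow} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold by definition,
and the last assertion follows by applying the equivalence at every level.
So assume (iii). Then $u$ is continuous by Lemma \ref{rough}. We prove (i)
in three steps.

\medskip
\noindent{\bf Step 1. Bound $\dl$ along a flow.}
With locally uniform convergence, $C(\Omega)$ is a separable metrizable
space. Hence $\K_\lambda(\Omega)$ contains a dense sequence $(v_j)$, and
\begin{equation}\label{countable}
\dl(x,y)=\sup_j\,[v_j(y)-v_j(x)]\qquad\text{for all }x,y\in\Omega.
\end{equation}
Fix $q\in\R^m$ and define the bounded Borel function
$\sigma_q:=\sup_j q\cdot Xv_j$. For any ball $B\Subset\Omega$ and each small
$t>0$, Lemma \ref{flow}(b) gives
\begin{equation}\label{key}
\dl(x,\Phi_t(x))=\sup_j\int_0^t q\cdot Xv_j(\Phi_s(x))\,ds
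\le\int_0^t\sigma_q(\Phi_s(x))\,ds\qquad\text{for a.e. }x\in B.
\end{equation}

\medskip
\noindent{\bf Step 2. Differentiate.}
Let $B$ be a ball whose closure lies in the interior of some $N(x_0)$. For
small $t>0$ we have $\Phi_t(B)\subset N(x_0)$. Combining (iii) with Lemma
\ref{rough} and with \eqref{key}, we get
\begin{equation}\label{quotients}
\Big|\frac{u\circ\Phi_t-u}{t}\Big|\le R|q|
\qquad\text{and}\qquad
\frac{u\circ\Phi_t-u}{t}\le\frac1t\int_0^t\sigma_q\circ\Phi_s\,ds
\qquad\text{a.e. in }B.
\end{equation}
Let $t\downarrow0$ and apply Lemma \ref{flow}(a). The first inequality gives
$|\langle Y_qu,\varphi\rangle|\le R|q|\,\|\varphi\|_{L^1}$ for
$\varphi\in C_c^\infty(B)$, so $Y_qu$ is a function bounded by $R|q|$ in
$B$. The second gives $Y_qu\le\sigma_q$ in $B$. Countably many such balls
cover $\Omega$. Therefore $u\in\W(\Omega)$ and, for every $q\in\R^m$,
\begin{equation}\label{support}
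q\cdot Xu\le\sup_j q\cdot Xv_j\qquad\text{a.e. in }\Omega.
\end{equation}

\medskip
\noindent{\bf Step 3. Separate.}
For almost every $x$, the set $Z:=\{p:H(x,p)\le\lambda\}$ is closed, convex
and bounded by (H0), (H1) and (H3), it contains every $Xv_j(x)$, and
\eqref{support} holds at $x$ for all $q\in\Q^m$. At such a point,
\[
q\cdot Xu(x)\le\max_{p\in Z}q\cdot p
\]
for all $q\in\Q^m$, and by continuity for all $q\in\R^m$. Thus no hyperplane
strictly separates $Xu(x)$ from $Z$. It follows that $Xu(x)\in Z$, that is,
$H(x,Xu(x))\le\lambda$.
\end{proof}

\section{Proof of Theorem \ref{pointwise}}

We keep the assumptions and notation of Section 3. Note that Step 1 there
does not involve $u$.

\begin{proof}[Proof of Theorem \ref{pointwise}]
It suffices to derive (i) for a continuous $u$ satisfying (iv). Fix
$q\in\R^m$ and an integral curve $\gamma:[a,b]\to\Omega$ of $Y_q$, and put
$f(s):=u(\gamma(s))-R|q|s$. By continuity there is a largest $c\in[a,b]$
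with $f(c)\le f(a)$. If $c<b$, then (iv) at $\gamma(c)$ and Lemma
\ref{rough} give $f(s)\le f(c)$ for $s$ slightly larger than $c$, which is
impossible. So $f(b)\le f(a)$. Applied to $q$ and to $-q$, this proves the
first inequality of \eqref{quotients} on any ball $B\Subset\Omega$.

By \eqref{key}, the second inequality of \eqref{quotients} holds once we add
to its right side the error
\[
e_t(x):=\frac1t\max\big\{u(\Phi_t(x))-u(x)-\dl(x,\Phi_t(x)),\,0\big\}.
\]
This is a Borel function by \eqref{countable}, and $0\le e_t\le R|q|$
because $\dl\ge0$. For each $x$, condition (iv) gives $e_t(x)=0$ for all
small $t$. Hence $e_t\to0$ in $L^1(B)$ by dominated convergence. Letting
$t\downarrow0$ as in Step 2, we again obtain $u\in\W(\Omega)$ and
\eqref{support}. Step 3 then gives (i).
\end{proof}

\section{Proof of Theorem \ref{existence}}

We continue to assume (H0)--(H3). Theorem \ref{main} is used through the
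following lemma.

\begin{lem}\label{lattice}
Let $O\subset\Omega$ be open and $\lambda\ge0$.
\begin{enumerate}
\item[(a)] If $O$ is a union of open sets $O_\alpha$ and
$w\in\K_\lambda(O_\alpha)$ for every $\alpha$, then $w\in\K_\lambda(O)$.
\item[(b)] $\K_\lambda(O)$ is closed under addition of constants, under the
maximum and minimum of two functions, and under real-valued pointwise
limits.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because distributional derivatives are local and the bound
$|Xw|\le R_\lambda$ does not depend on $\alpha$. In (b) we may therefore
take $O$ to be a ball. Theorem \ref{main}, with $O$ in place of $\Omega$,
describes $\K_\lambda(O)$ by condition (ii), and each of the listed
operations preserves that condition.
\end{proof}

For $\delta>0$ write
\[
T_\delta(f,h):=\max\{h-\delta,\min\{f,h+\delta\}\}.
\]
This function stays within $\delta$ of $h$, and it equals $f$ wherever
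$|f-h|\le\delta$. By Lemma \ref{lattice}(b), it belongs to $\K_\lambda(O)$
whenever $f$ and $h$ do.

\begin{proof}[Proof of Theorem \ref{existence}]
{\bf Step 1. Construction of $u$.}
If $L$ is the Lipschitz constant of $g$, McShane's formula
$g(x):=\inf_{y\in\partial U}[g(y)+Ld_{CC}(y,x)]$ extends $g$ to an
$L$-Lipschitz function on $\Omega$. Choose $\Lambda$ with $R'_\Lambda>L$.
By Theorem \ref{classical}, $g$ belongs to
\[
\M:=\{w\in\K_\Lambda(\Omega) : w=g\text{ in }\Omega\setminus U\}.
\]
The family $\M$ is equicontinuous by Lemma \ref{rough}. It is then pointwise
bounded, because $\Omega$ is connected and its members agree on
$\partial U$. By the Arzel\`a--Ascoli theorem on $\overline U$ and Lemma
\ref{lattice}(b), $\M$ is compact for uniform convergence.

List as $(B_i,\lambda_i)$, $i\ge1$, all pairs consisting of an open
Euclidean ball $B_i\Subset U$ with rational center and radius and a rational
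number $\lambda_i\ge0$. Say that $w$ \emph{passes test $i$} if
$w\in\K_{\lambda_i}(B_i)$. For each $k$, choose a permutation $r_k$ of
$\{1,\dots,k\}$ such that $r_k(j)>r_k(i)$ implies $\lambda_j\ge\lambda_i$,
and set
\[
E_k(w):=\sum_{\substack{i\le k\\ w\text{ fails test }i}}2^{r_k(i)} .
\]
Since $E_k$ takes finitely many values, it has a minimizer $u_k$ in $\M$. A
subsequence of $(u_k)$ converges uniformly to some $u\in\M$. Then $u=g$ on
$\partial U$, and $u$ is $d_{CC}$-Lipschitz on $\overline U$ by Theorem
\ref{classical}.

Now let $V\Subset U$ be a domain, let $v\in\W(V)\cap C(\overline V)$ agree
with $u$ on $\partial V$, and put $\mu:=\F(v,V)$. We must show that
$u\in\K_\mu(V)$. As $u\in\K_\Lambda(\Omega)$, we may assume $\mu<\Lambda$.

\medskip
\noindent{\bf Step 2. The bound on the open set
$G:=\{x\in V:u(x)\ne v(x)\}$.}
Fix $i$ with $B_i\Subset G$ and $\lambda_i\ge\mu$, and choose $\delta>0$
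with $|u-v|>2\delta$ on $B_i$. We claim that $u_k$ passes test $i$ whenever
$k\ge i$ and $\sup|u_k-u|<\delta$. Define
\[
w:=T_\delta(u_k,v)\ \text{ in }V,\qquad
w:=u_k\ \text{ in }\Omega\setminus V.
\]
Since $u=v$ on $\partial V$, the set
$S:=\{x\in\overline V:|u_k(x)-v(x)|\ge\delta\}$ is a compact subset of $V$,
and $w=u_k$ outside $S$. Applying Lemma \ref{lattice} to the cover of $O$ by
$O\cap V$ and $O\setminus S$, we see that
\[
u_k\in\K_\nu(O)\ \Longrightarrow\ w\in\K_\nu(O)
\qquad\text{for every $\nu\ge\mu$ and every open $O\subset\Omega$.}
\]
In particular $w\in\M$, and $w$ passes every test $j\le k$ with
$r_k(j)>r_k(i)$ that $u_k$ passes. On the connected set $B_i$ we have
$|u_k-v|>\delta$, so $w$ coincides there with $v+\delta$ or with $v-\delta$.
Thus $w$ passes test $i$. If $u_k$ failed it, we would have
\[
E_k(w)\le E_k(u_k)-2^{r_k(i)}+\sum_{1\le l<r_k(i)}2^l<E_k(u_k),
\]
contrary to minimality. This proves the claim.

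By Lemma \ref{lattice}(b), the limit $u$ passes test $i$ as well. The balls
$B_i\Subset G$ cover $G$, and each of them occurs with every rational level
$\lambda_i\ge\mu$. Hence $u\in\K_\mu(G)$.

\medskip
\noindent{\bf Step 3. The bound on $V$.}
For any $\delta>0$, the function $T_\delta(v,u)$ belongs to $\K_\mu(G)$ by
Step 2, and it equals $v$ on the open set $\{x\in V:|u(x)-v(x)|<\delta\}$.
These two sets cover $V$, so $T_\delta(v,u)\in\K_\mu(V)$. Since
$T_\delta(v,u)\to u$ as $\delta\downarrow0$, Lemma \ref{lattice}(b) gives
$u\in\K_\mu(V)$.
\end{proof}

\end{document}
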